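\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\E}[1]{\mathsf{E}\left\{#1\right\}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Estimation in Gaussian Noise: A Short Proof of the
  Regularity and the Derivative Formulas of the MMSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Guo, Wu, Shamai and Verd\'u showed that the minimum mean-square
  error (MMSE) of any random variable in Gaussian noise is a smooth
  function of the signal-to-noise ratio (SNR) on $(0,\infty)$, and
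  expressed its first three derivatives through the posterior moments.
  This paper obtains the existence and the values of all derivatives
  at once, by applying the chain rule to solutions of the heat
  equation.  The proof uses a single elementary estimate and makes no
  assumption on the input.  Short proofs of the analyticity criteria
  and of the single-crossing property are included.  At zero SNR the
  original statement needs a correction: $k+1$ finite moments do not
  guarantee $k$ derivatives.  It is shown that $2k+2$ moments do, and
  that no smaller exponent does.
\end{abstract}

\noindent{\bf Index Terms:} Estimation, Gaussian noise, heat equation,
minimum mean-square error (MMSE), posterior moments, smoothness.

\section{Introduction}
\label{s:int}

Many arguments in information theory follow an estimation error as the
noise level varies.  They require that the error can be
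differentiated, often for an input about which nothing is known.

Let $X$ be a real random variable, observed as
\begin{equation} \label{eq:model}
  Y=\sqrt{\snr}\,X+N
\end{equation}
with $N\sim\mathcal N(0,1)$ independent of $X$.  Write
\begin{equation} \label{eq:M}
  M_i=\E{(X-\E{X|Y})^i\,\big|\,Y}
\end{equation}
for the central moments of the posterior distribution, so that
$M_0=1$, $M_1=0$, and the minimum mean-square error (MMSE) is
\begin{equation}
  \mmse(X,\snr)=\E{M_2}.
\end{equation}
This function of the signal-to-noise ratio (SNR) is twice the
derivative of the mutual information~\cite{GSV}.

Its basic theory is due to Guo, Wu, Shamai and Verd\'u~\cite{GWSV}.
We take their main theorem to be the regularity result of
\cite[Propositions~7--9]{GWSV}, which all five of their appendices
serve.\footnote{Statements and numbers from \cite{GWSV} refer to the
arXiv version.}  It says that, for every input, the MMSE is infinitely
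differentiable at positive SNR, with derivatives given by averages of
polynomials in the $M_i$.  Under further conditions it adds
differentiability at zero SNR and real analyticity.  Its best-known
consequence is the single-crossing property
\cite[Propositions~16 and~17]{GWSV}.

The proof in~\cite{GWSV} has three stages.  Smoothness is first shown
for inputs with all moments finite, using Hermite polynomials and an
induction on the form of the derivatives.  The moment assumption is
then removed by repeating the argument over an incremental channel.
Finally, the derivatives are found from a separate expansion at zero
SNR, to sixth order in $\sqrt{\snr}$, which is transported to positive
SNR.  Ledoux~\cite{Ledoux} later derived a recursion for all orders
from the calculus of iterated gradients, for inputs with all moments
finite; see also~\cite{MPS}.  A closed formula was found
in~\cite{Nguyen} by the nonrigorous replica method.  The first
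derivative can also be computed by Gaussian integration by parts, as
in~\cite{EM}.

Here the three stages are replaced by one identity.  For every
polynomial $Q$ in the posterior central moments,
\begin{equation} \label{eq:rule}
  \frac{\dd}{\dd\snr}\E{Q(M)}=\E{(\D Q)(M)}
\end{equation}
where $\D Q$ is another such polynomial, obtained by a substitution.
Since the right side has the same form as the left, only a first
derivative ever has to be justified.  The operator $\D$ is not new: it
is the generator of the filtering equation for a constant
signal~\cite{Kushner}, also known as stochastic
localization~\cite{Eldan,EM}, and Ledoux's recursion produces the same
derivatives in terms of cumulants.  The contribution is a direct proof
of~\eqref{eq:rule} for arbitrary inputs, without stochastic calculus
or iterated gradients.  Two ideas are kept from~\cite{GWSV}: bounding
the estimation error by the noise, and proving an identity in
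integrated form before differentiating it.  No result of the papers
cited is assumed.

Section~\ref{s:basic} defines $\D$ and gives the one estimate needed
for~\eqref{eq:rule}.

Section~\ref{s:smooth} proves~\eqref{eq:rule} and smoothness, and then
treats zero SNR and analyticity.  One clause of
\cite[Propositions~7 and~9]{GWSV} is not reproved, because it is
false: a finite moment of order $k+1$ does not give $k$ derivatives at
zero SNR.  We prove the clause with the exponent $2k+2$ and show that
this exponent is the smallest possible.

Section~\ref{s:der} reads off the first three derivatives.

Section~\ref{s:cross} proves the single-crossing property.  A short
proof of that property is already known~\cite{Dytso}, and we use its
idea.

\section{Basic Properties}
\label{s:basic}

\subsection{The Posterior Moments}

For $\snr>0$, put $t=1/\snr$ and rescale the output to
$V=X+\sqrt t\,N$.  Let $\varphi_t$ be the $\mathcal N(0,t)$ density,
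let $\varphi=\varphi_1$, and define
\begin{equation}
  q_j(v,t)=\E{X^j\varphi_t(v-X)},\qquad j=0,1,\dots
\end{equation}
The function $x^j\varphi_t(v-x)$ and each of its derivatives in
$(v,t)$ are bounded in $x$, locally uniformly on $\R\times(0,\infty)$.
Hence $q_j$ is smooth whatever the input, and it inherits from
$\varphi_t$ the relations
\begin{equation} \label{eq:heat}
  \partial_tq_j=\tfrac12\partial_v^2q_j,\qquad
  t\,\partial_vq_j=q_{j+1}-vq_j.
\end{equation}
The density of $V$ is $q_0>0$.  Given $V=v$, the posterior
distribution is $\pi(\dd x)=\varphi_t(v-x)P_X(\dd x)/q_0$.  Its $j$-th
moment is $q_j/q_0$, and we denote its mean by $\hat x$.  Conditional
expectations are understood as integrals against $\pi$,
so~\eqref{eq:M} makes sense even if $X$ has no mean.

\subsection{Tilting the Posterior}

The signed measure
\begin{equation}
  \pi_\epsilon(\dd x)=\big(1+\epsilon(x-\hat x)\big)\,\pi(\dd x)
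\end{equation}
has mass one and mean $\hat x+\epsilon M_2$.  By the binomial theorem,
its central moments are
\begin{equation} \label{eq:Meps}
  M_i(\epsilon)=\sum_{j=0}^i\binom ij(-\epsilon M_2)^{i-j}
  (M_j+\epsilon M_{j+1}).
\end{equation}
For a polynomial $Q$ in $M=(M_2,M_3,\dots)$, define the polynomial
\begin{equation} \label{eq:D}
  \D Q=\text{the coefficient of $\epsilon^2$ in }Q(M(\epsilon)).
\end{equation}
We say that $Q$ has \emph{weight} $w$ if $i_1+\dots+i_l=w$ for each of
its monomials $M_{i_1}\cdots M_{i_l}$.  If $\epsilon$ is assigned
weight $-1$, then~\eqref{eq:Meps} has weight $i$.  Thus $\D$ raises
the weight by two.

\subsection{A Bound}

The following is a form of \cite[Proposition~5 and Lemma~4]{GWSV}.

\begin{lemma} \label{l:bound}
  If $Q$ has weight $w\ge2$, there is a constant $C_Q$, independent of
  the input and the SNR, such that
  \begin{equation} \label{eq:bound}
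    |Q(M)|\le C_Q\min\Big\{\E{|X|^w\,|\,Y},\
    \snr^{-w/2}\,\E{|N|^w\,|\,Y}\Big\}.
  \end{equation}
\end{lemma}

\begin{IEEEproof}
  Let $\|\cdot\|$ be the norm of $L^w(\pi)$.  For $i\le w$ and any
  real $c$, Jensen's inequality gives
  $|M_i|^{1/i}\le\|x-\hat x\|\le\|x-c\|+|c-\hat x|\le2\|x-c\|$.  Each
  monomial is therefore at most $2^w\|x-c\|^w$ in absolute value.
  Take $c=0$ or $c=v$.
\end{IEEEproof}

\section{Smoothness and Analyticity}
\label{s:smooth}

\subsection{Smoothness}

\begin{proposition} \label{p:main}
  The rule~\eqref{eq:rule} holds for every input $X$, every polynomial
  $Q$ and every $\snr>0$.  Consequently, the MMSE is infinitely
  differentiable on $(0,\infty)$, and for all $k\ge0$,
  \begin{equation} \label{eq:all}
    \frac{\dd^k}{\dd\snr^k}\mmse(X,\snr)=\E{\D^kM_2}.
  \end{equation}
  This derivative is at most
  $C_k\min\{\E{X^{2k+2}},\snr^{-k-1}\}$ in absolute value, where $C_k$
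  depends only on $k$.
\end{proposition}

\begin{IEEEproof}
  Suppose $Q$ involves $M_2,\dots,M_d$, and let $q=(q_0,\dots,q_d)$.
  The central moments are polynomials in the ratios $q_j/q_0$, so
  \begin{equation}
    W_Q(v,t):=q_0\,Q(M)=\Psi(q)
  \end{equation}
  for a function $\Psi$ which is smooth on $\{q_0>0\}$ and homogeneous
  of degree one.  Let $H$ be its Hessian at $q$.  The gradient of
  $\Psi$ is constant along rays, and hence $Hq=0$.

  By~\eqref{eq:heat}, $t\,\partial_vq=\xi+(\hat x-v)q$, where
  $\xi_j=q_{j+1}-\hat xq_j$.  Since $q$ solves the heat equation, the
  chain rule gives
  \begin{equation}
    \big(\partial_t-\tfrac12\partial_v^2\big)W_Q
    =-\tfrac12(\partial_vq)^{\mathsf T}H\,\partial_vq
    =-\frac{\xi^{\mathsf T}H\xi}{2t^2}.
  \end{equation}
  Now $q+\epsilon\xi$ is the moment vector of $q_0\pi_\epsilon$, so
  $\Psi(q+\epsilon\xi)=q_0\,Q(M(\epsilon))$.  Comparing coefficients
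  of $\epsilon^2$ yields $\frac12\xi^{\mathsf T}H\xi=W_{\D Q}$, that
  is,
  \begin{equation} \label{eq:pde}
    \partial_tW_Q=\tfrac12\partial_v^2W_Q-t^{-2}\,W_{\D Q}.
  \end{equation}

  It remains to integrate over $v$.  Take a smooth, compactly
  supported $\chi$ with $\chi(0)=1$.  Multiply~\eqref{eq:pde} by
  $\chi(v/R)$ and integrate by parts twice to get, for $0<t_1<t_2$,
  \begin{equation} \label{eq:cut}
    \left[\int_\R\chi(v/R)\,W_Q\,\dd v\right]_{t_1}^{t_2}
    =\int_{t_1}^{t_2}\!\!\int_\R
    \left(\frac{\chi''(v/R)}{2R^2}\,W_Q
      -\frac{\chi(v/R)}{t^2}\,W_{\D Q}\right)\dd v\,\dd t.
  \end{equation}
  By Lemma~\ref{l:bound} applied to each monomial,
  $\int|W_Q|\,\dd v=\E{|Q(M)|}$ is bounded on $[t_1,t_2]$, and
  likewise for $\D Q$.  We may thus let $R\to\infty$ by dominated
  convergence.  With $F_Q(\snr)=\E{Q(M)}$ and $\gamma=1/t$, the result
  is
  \begin{equation} \label{eq:int}
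    F_Q(\gamma_2)-F_Q(\gamma_1)
    =\int_{\gamma_1}^{\gamma_2}F_{\D Q}(\gamma)\,\dd\gamma,
    \qquad\gamma_1,\gamma_2>0.
  \end{equation}
  Hence $F_Q$ is continuous for every $Q$.  In particular the
  integrand $F_{\D Q}$ is continuous, which proves~\eqref{eq:rule}.

  Iterating from $Q=M_2$ gives~\eqref{eq:all}.  The bound follows from
  Lemma~\ref{l:bound}, as $\D^kM_2$ has weight $2k+2$.
\end{IEEEproof}

\subsection{Zero SNR}

At $\snr=0$, the $M_i$ are the central moments of $X$ itself.

\begin{proposition} \label{p:zero}
  If $\E{X^{2k+2}}<\infty$, then the MMSE is $k$ times continuously
  differentiable on $[0,\infty)$, and~\eqref{eq:all} also holds at
  $\snr=0$.  An input with all moments finite therefore has right
  derivatives of all orders there.
\end{proposition}

\begin{IEEEproof}
  For $j\le2k+2$, the function
  \begin{equation} \label{eq:h}
    h_j(y;a)=\E{X^j\varphi(y-aX)}
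  \end{equation}
  is continuous on $\R^2$.  As $a=\sqrt\snr\to0$ we have $Y\to N$, so
  $\E{X^j|Y}=h_j(Y;a)/h_0(Y;a)\to\E{X^j}$ almost surely.  For $l\le k$,
  it follows that $\D^lM_2$ tends almost surely to its value at zero
  SNR.  By Lemma~\ref{l:bound} it is dominated by a multiple of
  $\E{X^{2l+2}|Y}$, and conditional expectations of a fixed integrable
  variable are uniformly integrable.  Thus $\E{\D^lM_2}$ is continuous
  at zero for $l=0,\dots,k$.  The mean value theorem now
  extends~\eqref{eq:all} to zero, one order at a time.
\end{IEEEproof}

This sufficient condition is quoted, in terms of mutual information,
in~\cite{GST}, where it is attributed to earlier work of Guo, Shamai
and Verd\'u.  The next result, proved in Appendix~\ref{a:sharp}, shows
that the exponent cannot be lowered.  In particular, it cannot be
replaced by the exponent $k+1$ of \cite[Propositions~7 and~9]{GWSV}.

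\begin{proposition} \label{p:sharp}
  For every $k\ge1$ there is an input with $\E{|X|^p}<\infty$ for all
  $0<p<2k+2$ whose MMSE is not $k$ times right-differentiable at zero
  SNR.
\end{proposition}

\subsection{Real Analyticity}

Let $B$ be an open complex disk centered at $a_0\in\R$.  Call a
function $h(y;z)$ \emph{admissible} on $B$ if
\begin{equation} \label{eq:adm}
  \inf_{z\in B}|h(y;z)|>0\ \text{ for all }y\in\R
  \qquad\text{and}\qquad
  \liminf_{|y|\to\infty}\,\inf_{z\in B}
  \frac{|h(y;z)|}{h(y;\re z)}>0.
\end{equation}
Extend~\eqref{eq:h} to complex $a=z$, and let $h_0(y;z|u,\delta)$ be
the function $h_0$ formed from the posterior of $X$ given
$\sqrt\delta\,X+N=u$.  The following is \cite[Proposition~8]{GWSV}.

\begin{proposition} \label{p:ana}
  Suppose that, for some disk $B$ centered at $a_0$, either
  \begin{enumerate}
  \item $X$ is sub-Gaussian and $h_0$ is admissible on $B$; or
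  \item $a_0\ne0$ and, for some $\delta\in(0,a_0^2)$, the function
    $h_0(\cdot\,;\cdot\,|u,\delta)$ is admissible on $B$ for all
    $u\in\R$.
  \end{enumerate}
  Then $\mmse(X,a^2)$ is real analytic at $a=a_0$, and $\mmse(X,\snr)$
  is real analytic at $\snr=a_0^2$.
\end{proposition}

The proof is in Appendix~\ref{a:ana}.  The first case uses the complex
extension of~\cite{GWSV}, with one application of the Cauchy--Schwarz
inequality in place of the Hermite series.  The second condition turns
out to force $X$ to be Gaussian or constant.  It therefore does not
cover the finite-alphabet and exponential inputs to which it is
applied in~\cite{GWSV}.  The conclusion drawn there is nevertheless
true, as shown in Appendix~\ref{a:ex}:

\begin{proposition} \label{p:ex}
  The MMSE of a bounded or exponentially distributed input is real
  analytic on $(0,\infty)$.
\end{proposition}

\section{Derivatives}
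\label{s:der}

\subsection{Derivatives of the MMSE}

\begin{proposition} \label{p:der}
  For every input and every $\snr>0$,
  \begin{align}
    \mmse'(X,\snr)&=-\E{M_2^2},\\
    \mmse''(X,\snr)&=\E{2M_2^3-M_3^2},\\
    \mmse'''(X,\snr)&=\E{6M_4M_2^2-M_4^2+12M_3^2M_2-15M_2^4}.
  \end{align}
  The formulas extend to $\snr=0$ if the fourth, sixth and eighth
  moment of $X$, respectively, is finite.
\end{proposition}

\begin{IEEEproof}
  By~\eqref{eq:Meps},
  \begin{align}
    M_2(\epsilon)&=M_2+\epsilon M_3-\epsilon^2M_2^2,\\
    M_3(\epsilon)&=M_3+\epsilon(M_4-3M_2^2)-3\epsilon^2M_2M_3
    +2\epsilon^3M_2^3.
  \end{align}
  The coefficients of $\epsilon^2$ in $M_2(\epsilon)$, in
  $-M_2(\epsilon)^2$ and in $2M_2(\epsilon)^3-M_3(\epsilon)^2$ are, in
  turn,
  \begin{align}
    \D M_2&=-M_2^2,\\
    \D^2M_2&=2M_2^3-M_3^2,\\
    \D^3M_2&=6M_2M_3^2-6M_2^4-(M_4-3M_2^2)^2+6M_2M_3^2.
  \end{align}
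  Apply Propositions~\ref{p:main} and~\ref{p:zero}.
\end{IEEEproof}

\subsection{Derivatives of the Conditional MMSE}

Let $(X,U)$ be independent of the noise, and let $\mmse(X,\snr|U)$ be
the MMSE of estimating $X$ from $(Y,U)$.  It is the average over $u$
of the MMSE of the input distribution $P_{X|U=u}$.  The bound
$C_k\snr^{-k-1}$ of Proposition~\ref{p:main} does not depend on $u$,
so all derivatives pass through this average.

\begin{corollary}
  For $\snr>0$, formula~\eqref{eq:all} and the formulas of
  Proposition~\ref{p:der} hold for $\mmse(X,\snr|U)$, with $M_i$ the
  central moments of $X$ given $(Y,U)$.
\end{corollary}

\section{The Single-Crossing Property}
\label{s:cross}

In~\cite{GWSV} this property is deduced from the first derivative.
Dytso et al.~\cite{Dytso} found that one can instead combine two
independent observations.  We use that idea to obtain all the
assertions of \cite[Propositions~16 and~17]{GWSV}.  The unconditional
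case is that of constant $U$.

\begin{proposition} \label{p:cross}
  For any $(X,U)$ and $\sigma\ge0$, let
  \begin{equation}
    f(\gamma)=\frac{\sigma^2}{1+\sigma^2\gamma}-\mmse(X,\gamma|U),
    \qquad\gamma\ge0.
  \end{equation}
  Then
  \begin{enumerate}
  \item if $f(\gamma)\ge0$, then $f\ge0$ on $[\gamma,\infty)$;
  \item $f$ is strictly increasing on the interval where it is
    negative;
  \item $f(\gamma)\to0$ as $\gamma\to\infty$.
  \end{enumerate}
\end{proposition}

\begin{IEEEproof}
  The estimate $V$ shows that $\mmse(X,\gamma|U)\le1/\gamma$, which
  gives 3).  It also shows that $f$ is finite, except that possibly
  $f(0)=-\infty$, a value consistent with 1) and 2).

  Fix $\gamma\ge0$ with $m=\mmse(X,\gamma|U)$ finite, and let
  $\eta>0$.  Take $Y_1=\sqrt\gamma\,X+N_1$ and $Y_2=\sqrt\eta\,X+N_2$
  with independent standard Gaussian noises.  A rotation turns
  $(Y_1,Y_2)$ into an observation at SNR $\gamma+\eta$ and an
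  independent pure noise, so the MMSE given $(Y_1,Y_2,U)$ is
  $\mmse(X,\gamma+\eta|U)$.  With $\hat X=\E{X|Y_1,U}$, the estimate
  $(\hat X+m\sqrt\eta\,Y_2)/(1+\eta m)$ has error
  $(\hat X-X+m\sqrt\eta\,N_2)/(1+\eta m)$, whose mean square is
  $m/(1+\eta m)$.  Writing $g=\sigma^2/(1+\sigma^2\gamma)$, we obtain
  \begin{equation}
    f(\gamma+\eta)\ge\frac g{1+\eta g}-\frac m{1+\eta m}
    =\frac{f(\gamma)}{(1+\eta g)(1+\eta m)}.
  \end{equation}
  This proves 1).  If $f(\gamma)<0$, then $m>0$ and the denominator
  exceeds one, so $f(\gamma+\eta)>f(\gamma)$.  This proves 2).
\end{IEEEproof}

\section{Concluding Remarks}

The MMSE is smooth because it belongs to a family of functions, the
averaged polynomials in the posterior central moments, which is closed
under differentiation.  The calculation that shows this also produces
the derivatives.  Each differentiation raises the weight by two, which
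accounts both for the bound $C_k\snr^{-k-1}$ and for the $2k+2$
moments needed at zero SNR.  Analyticity at zero SNR is far more
restrictive: among sub-Gaussian inputs, a recent preprint~\cite{Zhang}
shows that it holds only for Gaussian ones.

\appendices

\section{Proof of Proposition~\ref{p:sharp}}
\label{a:sharp}

\begin{IEEEproof}
  The input has rare large atoms, which add to the variance but are
  detected at very low SNR.  Let $L_0=10$, and for $n\ge1$ let
  \begin{equation}
    L_n=e^{L_{n-1}},\qquad s_n=(L_{n-1}/L_n)^2,\qquad
    \Prob(X=L_n)=s_n^k/L_n^2,
  \end{equation}
  with the remaining mass at zero.  Then
  $\E{X^p}=\sum_n(\log L_n)^{2k}L_n^{p-2k-2}$ is finite for
  $0<p<2k+2$.  Moreover, $\E{X^2;X=L_n}=s_n^k$ and
  $\E{X^2;X>L_n}=o(s_n^k)$.

  Let $X_n\in[0,L_{n-1}]$ have the distribution of $X$ given $X<L_n$,
  and put $G_n(s)=\Prob(X<L_n)\,\mmse(X_n,s)$.  Since $\Prob(X\ge L_n)$
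  and $\E{X;X\ge L_n}$ are both $O(s_n^k/L_n)$,
  \begin{align}
    \mmse(X,0)-G_n(0)
    &=\E{X^2;X\ge L_n}-(\E X)^2
    +\frac{(\E{X;X<L_n})^2}{\Prob(X<L_n)}\nonumber\\
    &=s_n^k+o(s_n^k). \label{eq:at0}
  \end{align}
  On the other hand, for all $s\ge s_n$,
  \begin{equation} \label{eq:ats}
    0\le\mmse(X,s)-G_n(s)
    \le L_n^2\,\Prob(|N|\ge L_{n-1}/4)+\E{X^2;X>L_n}=o(s_n^k).
  \end{equation}
  The lower bound holds because every estimator incurs at least
  $G_n(s)$ on the event $X<L_n$.  For the upper bound, output $L_n$ if
  $V>L_n/2$, and use the optimal estimator for $X_n$ otherwise.  This
  estimate lies in $[0,L_n]$.  If $X\le L_n$ and $|N|<L_{n-1}/4$, then
  $|V-X|<L_n/4$, and the threshold decides correctly whether $X=L_n$.
  The last step of~\eqref{eq:ats} uses
  $\Prob(|N|\ge L_{n-1}/4)\le2e^{-(\log L_n)^2/32}$.

  Consider the difference of order $k+1$,
  \begin{equation}
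    \Delta_nG=\sum_{j=0}^{k+1}(-1)^j\binom{k+1}jG(js_n).
  \end{equation}
  By Propositions~\ref{p:main} and~\ref{p:zero},
  $|\Delta_nG_n|\le C_{k+1}L_{n-1}^{2k+4}s_n^{k+1}=o(s_n^k)$.
  With~\eqref{eq:at0} and~\eqref{eq:ats}, this gives
  $\Delta_n\mmse(X,\cdot)=s_n^k+o(s_n^k)$.  But a function $G$ with $k$
  right derivatives at zero is a polynomial of degree at most $k$ plus
  $o(s^k)$, and so has $\Delta_nG=o(s_n^k)$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:ana} on the Analyticity}
\label{a:ana}

\begin{IEEEproof}
  It is enough to prove analyticity in $a$, because the square root is
  analytic on $(0,\infty)$ and $\mmse(X,a^2)$ is even in $a$.

  \emph{Condition 1).}  Shrink the radius $r$ of $B$ so
  that~\eqref{eq:adm} holds on the closed disk $\bar B$ and
  $K=\mathsf E\{X^2e^{r^2X^2}\}$ is finite.  For $z\in\bar B$,
  \begin{equation} \label{eq:phi}
    |\varphi(y-zx)|\le\varphi(y-x\re z)\,e^{r^2x^2/2}.
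  \end{equation}
  Thus $h_0$ and $h_1$ are continuous on $\R\times\bar B$ and
  holomorphic in $z\in B$, and so is $J=h_1^2/h_0$.  By~\eqref{eq:adm}
  and compactness, there is $b>0$ with
  $|h_0(y;z)|\ge b\,h_0(y;\re z)$ on all of $\R\times\bar B$.  The
  Cauchy--Schwarz inequality and~\eqref{eq:phi} then give
  \begin{equation}
    |J(y;z)|\le b^{-1}\,\E{X^2e^{r^2X^2}\varphi(y-X\re z)},
  \end{equation}
  so $\int|J(y;z)|\,\dd y\le K/b$ for all $z\in B$.  For
  $|z-a_0|<r/2$, the mean value property bounds $|J(y;z)|$ by
  $4/(\pi r^2)$ times the area integral of $|J(y;\cdot)|$ over $B$,
  which is an integrable function of $y$.  Hence $\int J(y;z)\,\dd y$
  is holomorphic for $|z-a_0|<r/2$.  At real $z=a$ it equals
  $\E{X^2}-\mmse(X,a^2)$.

  \emph{Condition 2).}  We show that $X$ is Gaussian or constant, so
  that $\mmse(X,a^2)=\sigma^2/(1+\sigma^2a^2)$.  The argument adapts
  the classical characterization of Gaussian laws by zero-free moment
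  generating functions; cf.~\cite{Zhang}.  Choose a nonreal $z\in B$
  with $\re(z^2)>0$, and set
  \begin{equation}
    \mu(\dd x)=e^{-(\delta+z^2)x^2/2}P_X(\dd x),\qquad
    Z(\theta)=\int e^{\theta x}\mu(\dd x).
  \end{equation}
  Then $Z$ is entire, $|Z(\theta)|\le e^{|\theta|^2/(2\delta)}$, and
  \begin{equation}
    h_0(y;z|u,\delta)=\frac{\varphi(y)\varphi(u)}{h_0(u;\sqrt\delta)}
    \,Z\big(zy+\sqrt\delta\,u\big).
  \end{equation}
  As $(y,u)$ ranges over $\R^2$, the point $zy+\sqrt\delta\,u$ ranges
  over the whole complex plane.  So $Z$ has no zeros.  By Hadamard's
  factorization theorem, a zero-free entire function of order at most
  two is the exponential of a polynomial of degree at most two.  Thus
  $Z'(\theta)=(\beta+\lambda\theta)Z(\theta)$ for some complex $\beta$
  and $\lambda$.  On the imaginary axis, this is the Fourier transform
  of the distributional identity $(x-\beta)\mu=-\lambda\mu'$.  If
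  $\lambda=0$, then $\mu$ is carried by one point and $X$ is constant.
  Otherwise $e^{(x-\beta)^2/(2\lambda)}\mu$ has zero derivative, so
  $P_X$ has a density $e^{p(x)}$ with $p$ a complex polynomial of
  degree at most two.  Being a probability density, it equals
  $e^{\re p(x)}$ and is Gaussian.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:ex}}
\label{a:ex}

\begin{IEEEproof}
  Suppose $|X|\le A$, and let
  $Z_j(\theta,s)=\mathsf E\{X^je^{\theta X-sX^2/2}\}$.  Substituting
  $\theta=\sqrt s\,y$ in $\int h_1^2/h_0\,\dd y$, as in~\cite{Zhang},
  gives
  \begin{equation} \label{eq:theta}
    \mmse(X,s)=\E{X^2}-\frac1{\sqrt{2\pi s}}\int_\R
    e^{-\theta^2/(2s)}\,\frac{Z_1(\theta,s)^2}{Z_0(\theta,s)}
    \,\dd\theta.
  \end{equation}
  Let $s$ be complex, with $\re s>0$ and $A^2|\im s|<2$.  The argument
  of $e^{\theta X-sX^2/2}$ lies in $(-1,1)$, so
  $|Z_0(\theta,s)|\ge\frac12Z_0(\theta,\re s)$.  Also
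  $|Z_1(\theta,s)|\le AZ_0(\theta,\re s)$ and
  $Z_0(\theta,\re s)\le e^{A|\theta|}$.  Therefore
  $|Z_1^2/Z_0|\le2A^2e^{A|\theta|}$.  Since $\re(1/s)>0$, the integral
  in~\eqref{eq:theta} converges locally uniformly and is holomorphic
  in this region.

  Suppose next that $X$ is exponential, with mean one after scaling.
  Let $\Phi$ be the standard Gaussian distribution function and
  $\rho(w)$ the variance of $N$ given $N>-w$.  Completing the square
  gives $e^{-x}\varphi_t(v-x)=e^{t/2-v}\varphi_t(x-v+t)$.  At
  $v=t+\sqrt t\,w$, it follows that $q_0=e^{-t/2-\sqrt t\,w}\Phi(w)$
  and $M_2=t\rho(w)$.  Hence
  \begin{equation}
    \mmse(X,1/t)=t^{3/2}e^{-t/2}\int_\R
    e^{-\sqrt t\,w}\,\Phi(w)\rho(w)\,\dd w.
  \end{equation}
  The integral is the two-sided Laplace transform of a nonnegative
  function, evaluated at $\sqrt t$.  It is finite for every $t>0$
  because the MMSE is, and it is therefore analytic there.
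\end{IEEEproof}

\begin{thebibliography}{11}

\bibitem{GSV}
D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and
minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~51, no.~4, pp.~1261--1282, 2005.

\bibitem{GWSV}
D.~Guo, Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Estimation in
Gaussian noise: Properties of the minimum mean-square error,''
\emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, pp.~2371--2385, 2011;
arXiv:1004.3332.

\bibitem{Ledoux}
M.~Ledoux, ``Heat flow derivatives and minimum mean-square error in
Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6,
pp.~3401--3409, 2016.

\bibitem{MPS}
P.~Mansanarez, G.~Poly, and Y.~Swan, ``Derivatives of entropy and the
MMSE conjecture,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~11,
pp.~7647--7663, 2024.

\bibitem{Nguyen}
M.-T. Nguyen, ``Beyond the I-MMSE relation: Derivatives of mutual
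information in Gaussian channels,'' arXiv:2303.02500.

\bibitem{EM}
A.~El~Alaoui and A.~Montanari, ``An information-theoretic view of
stochastic localization,'' arXiv:2109.00709.

\bibitem{Kushner}
H.~J. Kushner, ``On the differential equations satisfied by
conditional probability densities of Markov processes, with
applications,'' \emph{J. SIAM Control Ser. A}, vol.~2, pp.~106--119,
1964.

\bibitem{Eldan}
R.~Eldan, ``Thin shell implies spectral gap up to polylog via a
stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23,
pp.~532--569, 2013.

\bibitem{Dytso}
A.~Dytso, R.~Bustin, D.~Tuninetti, N.~Devroye, H.~V. Poor, and
S.~Shamai (Shitz), ``On the minimum mean $p$-th error in Gaussian
noise channels and its applications,'' arXiv:1607.01461.

\bibitem{GST}
A.~Girish, S.~Shamai, and E.~Telatar, ``On entropy-constrained
Gaussian channel capacity via the moment problem,'' arXiv:2501.13814.

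\bibitem{Zhang}
Y.~Zhang, ``Zero-SNR analyticity of the scalar MMSE is equivalent to
Gaussianity,'' arXiv:2609.15048.

\end{thebibliography}

\end{document}
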